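\documentstyle[aps]{revtex}
\tighten
\begin{document}
\draft

\title{Stable Closed Rays as Random Resonators in Smoothly Disordered Dielectric Films.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The areal density, $e^{-S}$, of resonators formed by stable closed rays is found for a film with weak and smooth Gaussian disorder. We prove that $S\approx 3.6\,(l/R_c)^{1/3}$, where $l$ is the transport mean free path and $R_c\ll l$ is the correlation radius. The coefficient is obtained exactly. No symmetry of the resonator is assumed, and {\em all} fluctuations of the medium along the ray are taken into account. For large enough $kR_c$, where $k$ is the wave vector, a quality factor exceeding any given power of $kR_c$ is reached with the same $S$. These resonators are exponentially more abundant than predicted by the theory of ring-shaped fluctuations, whose exponent is at least of order $(l/R_c)^{1/2}$.
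\end{abstract}

{\em Introduction}. Narrow emission lines of optically pumped powders and polymer films \cite{cao,frolov} show that disorder can supply coherent feedback even when $kl\gg1$. Apalkov, Raikh and Shapiro \cite{ARS} attributed this feedback to rare resonators. Following an idea of Karpov, they considered rings of enhanced dielectric constant, and calculated the exponent, $S_m$, in their areal density. They found that, at fixed $kl$, this exponent drops rapidly as $R_c$ grows. Smooth disorder is therefore the case of most interest.

Two questions remain open in this case. First, the ring was postulated. Second, ordinary fluctuations superimposed on the ring scatter light out of it. The probability that the mode survives them was estimated roughly in Ref.~\onlinecite{ARS}, and was studied further, still for rings, in Ref.~\onlinecite{ARS2}. As shown in the Discussion, the two exponents of Ref.~\onlinecite{ARS} add up to at least ${\rm const}\times(l/R_c)^{1/2}$, for any radius and any quality factor $Q$. The theories of prelocalized electronic states \cite{MK,SA} give exponents proportional to $kl$, which diverge at short wavelengths.

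At short wavelengths the natural resonator is a closed ray. A stable closed ray carries Gaussian beams with very small losses \cite{beams}. By contrast, a mode concentrated on an unstable (hyperbolic) one has $Q=O(k\ln k)$ \cite{christianson}. Stable orbits and invariant tori are known to occur in random potentials \cite{knauf}, but, to our knowledge, their density at weak disorder has not been determined. We calculate it in this paper.

As in Ref.~\onlinecite{ARS}, we consider a scalar wave in two dimensions, with dielectric constant $\epsilon_0+\Delta\,\phi({\bf r})$. We take $\phi=h*W$, where $W$ is white noise and $h$ is a smooth radial function with $\int h^2=1$ and $\int h\ne0$. It vanishes outside a disk, whose radius is our unit of length. The correlator is $K=h*h$. The wave equation reads
\begin{equation}
\nabla^2\psi+k^2e^{2V}\psi=0,\qquad
V=\frac12\ln(1+2U),\qquad U=\eta^{3/2}\phi,\qquad
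\eta=\Big(\frac{\Delta}{2\epsilon_0}\Big)^{2/3}.
\end{equation}
For $|U|>1/4$ the logarithm is replaced by any smooth continuation with bounded derivatives. Define
\begin{equation}
D_1=-\frac12\int K_{yy}(x,0)\,dx,\quad
D_2=\frac12\int K_{yyyy}(x,0)\,dx,\quad
l=\frac{1}{\eta^3D_1},\quad R_c^2=\frac{6D_1}{D_2}.
\end{equation}
Both $D_1$ and $D_2$ are positive. For $K=\exp(-\rho^2/R_c^2)$ these formulas reproduce the $R_c$ and the short-wavelength $l$ of Ref.~\onlinecite{ARS}.

We say that a ray has {\em clearance} if any two of its points that are at least $100$ apart along the ray are more than $50$ apart in the plane. A {\em loop} is a closed ray with clearance and with length $L\le R_c(l/R_c)^P$, where $P\ge1$ is arbitrary but fixed. Its shape is otherwise free. A loop is {\em stable} if its round-trip matrix, $M$, satisfies $|{\rm tr}\,M|\le2$. Let ${\cal N}$ be the probability that a given unit square contains the lowest point of some stable loop.

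Our principal result is that, as $\eta\to0$,
\begin{equation}
\ln{\cal N}=-[1+o(1)]\,S,\qquad
S=2\pi\,6^{1/6}\mu_*^{1/2}\Big(\frac{l}{R_c}\Big)^{1/3}
\approx3.6\Big(\frac{l}{R_c}\Big)^{1/3}.
\label{main}
\end{equation}
The number $\mu_*\approx0.18$ does not depend on $h$ and is given by Eq.~(\ref{product}) below. The most probable length is
\begin{equation}
L_*=\pi\,6^{-1/6}\mu_*^{-1/2}\,l^{2/3}R_c^{1/3}\approx5.5\,l^{2/3}R_c^{1/3}.
\label{length}
\end{equation}
Stable loops whose length differs from $L_*$ by more than a fixed fraction have a strictly larger coefficient in Eq.~(\ref{main}).

We also prove the following statement about waves. There is an absolute constant $C_0$ such that, for each fixed $p$, Eq.~(\ref{main}) remains true if we count only the loops that support a mode with
\begin{equation}
Q\ge(kR_c)^p\quad\mbox{near every $k$ with}\quad kR_c\ge(l/R_c)^{C_0}.
\label{waves}
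\end{equation}
Here ``near'' means within $1/R_c$.

Equations (\ref{main}) and (\ref{length}) have a simple meaning. Diffusion of the direction turns a ray by $2\pi$ over a length $L$ with probability $\exp(-\pi^2l/L)$. The random lenses along the way form a stable system with probability $\exp(-\mu L)$, where $\mu=\mu_*(6/R_c^2l)^{1/3}$. The minimum of $\pi^2l/L+\mu L$ is $S$, and it is reached at $L_*$. The next three sections turn this picture into a proof.

{\em Rays in a weak disorder}. Below, $C$ and $c$ denote positive constants independent of $\eta$. Let $s$ be the arc length, $\theta$ the direction of a ray, and $\nu$ its normal. The ray equation is $\theta'=V_\nu$. A small normal displacement obeys $v_1''+V_sv_1'=(V_{\nu\nu}-V_\nu^2)v_1$, or
\begin{equation}
v_1'=\eta\,e^{-V}v_2,\qquad
v_2'=\eta^{-1}e^{V}(V_{\nu\nu}-V_\nu^2)\,v_1 .
\label{jacobi}
\end{equation}
The transfer matrices of this system have unit determinant.

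In terms of $t=\eta s$, the weak-disorder limit of Eq.~(\ref{jacobi}) is the process familiar from the theory of random caustics \cite{white},
\begin{equation}
dv_1=v_2\,dt,\qquad dv_2=(2D_2)^{1/2}v_1\,dB,\qquad
\hat L=v_2\partial_1+D_2v_1^2\partial_2^2 ,
\label{limit}
\end{equation}
where $B$ is a Brownian motion and $\hat L$ is the generator. This process is hypoelliptic on the circle of directions of $v$, so the results of Ref.~\onlinecite{AOP} apply. Namely, $\Lambda(q)=\lim t^{-1}\ln\langle|v(t)|^q\rangle$ is analytic and convex. It is the principal eigenvalue of $\hat L$ on even functions homogeneous of degree $q$, and its eigenfunction is smooth and positive. The Lyapunov exponent is \cite{DG}
\[
\Lambda'(0)=(3D_2/2)^{1/3}\pi^{1/2}/\Gamma(1/6)\approx0.3645\,D_2^{1/3}.
\]
The adjoint of $\hat L$ is obtained by $v_2\to-v_2$, and the degrees $q$ and $-2-q$ are dual. Hence $\Lambda(q)=\Lambda(-2-q)$ (cf.\ Ref.~\onlinecite{CTT}), and the minimum of $\Lambda$ lies at $q=-1$. We put
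\begin{equation}
\mu_0=-\Lambda(-1)=\mu_*D_2^{1/3},\qquad
\lambda_*=(\mu_0/D_1)^{1/2},\qquad \hat LF=-\mu_0F,
\end{equation}
where $F>0$ is the eigenfunction of degree $-1$. By convexity, $0<\mu_0\le\Lambda'(0)$. In this notation $S=2\pi\lambda_*/\eta$ and $L_*=\pi/(D_1\lambda_*\eta^2)$.

The usual diffusion limit for rays \cite{KP} does not control exponentially rare events. We therefore compare the ray directly with a sequence of independent Gaussian variables.

Divide the plane into unit cells ${\bf n}$. Let $w_{\bf n}$ be the $C^r$ norm of the part of $\phi$ generated by the noise in cell ${\bf n}$, with a fixed $r\ge4$. The $w_{\bf n}$ are independent and have Gaussian tails. Set
\begin{equation}
a=\eta^{-0.01},\qquad b\simeq\eta^{-0.55},\qquad\tau=\eta b ,
\end{equation}
and call a cell {\em heavy} if $w_{\bf n}>a$.

Launch a ray from a fixed point in a fixed direction, and cut it into blocks of length $b$. At step $j=0,1,\dots$ draw the straight segment
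\[
\sigma_j=\{{\bf r}(jb)+s\,{\bf r}'(jb):\ 100\le s\le b\}.
\]
If a cell within distance $1$ of $\sigma_j$ has already been inspected, stop. Otherwise inspect these cells, together with all cells within distance $2$ of the $j$th block. The inspected set is determined by the noise inside it, so the noise outside remains independent white noise. Consequently, the pair
\begin{equation}
X_j=\eta^{1/2}\!\int_{\sigma_j}\!\phi_\nu\,ds,\qquad
Y_j=\eta^{1/2}\!\int_{\sigma_j}\!\phi_{\nu\nu}\,ds ,
\label{XY}
\end{equation}
where $\nu$ is now the normal to $\sigma_j$, is Gaussian and independent of the past. By reflection symmetry, $X_j$ and $Y_j$ are also independent of each other. Their variances are $2D_{1,2}\tau[1+o(1)]$.

Let $B_j\tau^{1/2}$ be the largest modulus of the two integrals (\ref{XY}) taken over initial parts of $\sigma_j$. After division by $\tau^{1/2}$, these integrals have increments of variance at most $C|s-s'|/b$. Thus the $B_j$ are independent and have Gaussian tails, uniformly in $\eta$. After a stop we continue the sequence $(X_j,Y_j,B_j)$ with independent samples. A block is {\em regular} if $B_j\le a$ and no heavy cell lies within distance $2$ of it.

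Introduce the events
\begin{equation}
{\cal G}_1:\ \sum_{w_{\bf n}>a}w_{\bf n}^2\le A/\eta,\qquad
{\cal G}_2:\ \sum_{B_j>a}B_j^2\le A/\eta ,
\end{equation}
where $|{\bf n}|,\,j\le2\eta^{-3P-1}$. Each term, multiplied by a small $c$, has exponential moment at most $1+Ce^{-ca^2}$, and the number of terms is a power of $1/\eta$. Hence each event fails with probability at most $2e^{-cA/\eta}$, with $c$ independent of $A$. We fix $A$ so large that this is negligible. On ${\cal G}_1$ the functions $U$ and $V$ are $O(\eta)$ in $C^r$, and so is the curvature of every ray.

Let $\delta\theta_j$ and $G_j$ be the turning angle and the transfer matrix of block $j$, and let
\[
G_j^0=\left(\begin{array}{cc}1&0\\Y_j&1\end{array}\right)
\left(\begin{array}{cc}1&\tau\\0&1\end{array}\right).
\]
We need two facts.

(a) {\em For a regular block, uniformly,}
\begin{equation}
\delta\theta_j/\eta=X_j+o(\tau),\qquad G_j=G_j^0+o(\tau).
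\label{regular}
\end{equation}

(b) {\em On ${\cal G}_1\cap{\cal G}_2$, along an arc with clearance and of length at most $\eta^{-3P-1}$, no stop occurs, and $\|G_j\|,\|G_j^0\|\le C/\eta$. There are at most $C\eta^{-0.98}$ irregular blocks, and the sum of $|\delta\theta_j/\eta-X_j|$ over them is $o(1/\eta)$.}

To prove them, measure $s$ from the beginning of the block. Let $w(s)$ be the $C^3$ norm of $\phi$ on the unit disk around the ray at $s$. Let $Z(s)$ be the integral of the coefficient in the second of Eqs.~(\ref{jacobi}). Denote by $d_j$ the maximum over the block of the sum of three quantities: the deviation of the ray from the straight line, the change of its direction, and $\eta^{3/2}w$. If $d_j<1$, then $[\theta(s)-\theta(0)]/\eta$ and $Z(s)$ differ from the corresponding partial integrals (\ref{XY}) by at most
\begin{equation}
C\eta^{1/2}\Big[\int_0^{100}w\,ds+d_j\int_0^bw\,ds\Big].
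\label{error}
\end{equation}

In a regular block $w\le Ca$, so that $d_j\le C\eta^{3/2}ab^2\ll1$. Equation (\ref{error}) and $B_j\le a$ improve this to $d_j\le C\eta^{3/2}ab\,(b^{1/2}+bd_j)$, whence $d_j\le C\eta^{0.665}$. The bound (\ref{error}) is then $O(\eta^{0.49})=o(\tau)$. In particular, $\max|Z|\le a\tau^{1/2}+o(\tau)\to0$. The substitution $v_2=\tilde v_2+Zv_1$ transforms Eq.~(\ref{jacobi}) into
\[
v_1'=\eta e^{-V}(\tilde v_2+Zv_1),\qquad\tilde v_2'=-Zv_1' .
\]
Its transfer matrix is the second factor of $G_j^0$, up to $o(\tau)$. Since $Z(b)=Y_j+o(\tau)$, this proves (a).

For any block, on ${\cal G}_1$, the Schwarz inequality gives $\int_0^bw\,ds\le C[ab+(b/\eta)^{1/2}]\le C\eta^{-0.775}$. Thus the direction changes by at most $C\eta^{0.725}$, and $d_j\le C\eta^{0.175}$. The segments $\sigma_j$ stay close to the ray, and clearance excludes a stop. The moduli of the two coefficients in Eq.~(\ref{jacobi}) have integrals $O(\tau)$ and $O(\eta^{-0.275})$. The product of these tends to zero, so iteration gives $\|G_j\|\le C/\eta$. Also, $|Y_j|\le C\eta^{-0.275}$.

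There are at most $A/\eta a^2$ heavy cells, and at most as many indices with $B_j>a$. The $w_{\bf n}$ of the heavy cells sum to at most $A/\eta a$. By clearance, each cell is close only to a bounded length of the arc. Summing (\ref{error}) over the irregular blocks, we get $C\eta^{1/2}(\eta^{-0.99}+\eta^{0.175}b\,\eta^{-0.99})=O(\eta^{-0.865})$. This proves (b).

{\em Derivation of Eq.~(\ref{main}): upper bound on ${\cal N}$}. The first step is to express closure and stability through the inverse norm of a transfer matrix. It is a version of the Kac--Rice method, which was combined with $\Lambda(q)$, at $q=1$, in a different problem in Ref.~\onlinecite{FLRT}.

Suppose that ${\cal G}_1$ holds and a stable loop has its lowest point in $[0,1]^2$. The loop has no self-intersections, so it can be oriented to turn by $2\pi$. It crosses the line $x=0$ at a point $z_*$ of the set
\[
\Sigma=\{z=(y_0,\theta_0):\ -1<y_0<2,\ |\theta_0|<\eta^{1/2}\}.
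\]
For $z\in\Sigma$ put $\Omega=[-8,0]\times[y_0-3,y_0+3]$. Let ${\cal A}(z)$ be the following event:
\begin{itemize}
\item the ray launched from $z$ reaches the line $x=-9$ within $\eta^{1/3}$ of the height $y_0$, having turned by $2\pi$ to within $\eta^{1/3}$;
\item up to the first such moment it travels at most $\eta^{-3P-1}$ and does not re-enter $\Omega$;
\item this arc, without its last $100$ units, has clearance.
\end{itemize}
Let $M_0$ be the transfer matrix of the arc. Let $\Pi(z)$ be the subsequent crossing of $x=0$, and $G$ the transfer matrix of the remaining piece.

All $z$ close to $z_*$ satisfy ${\cal A}(z)$ and $|{\rm tr}\,GM_0|<3$. Moreover, $|\det(D\Pi-1)|=|2-{\rm tr}\,M|\le4$ at $z_*$. For small $\rho$, the points with $|\Pi(z)-z|<\rho$ therefore occupy an area of at least $\pi\rho^2/5$. By Fatou's lemma,
\begin{equation}
{\cal N}\le{\rm Prob}({\cal G}_1^c)+\liminf_{\rho\to0}\frac{5}{\pi\rho^2}\int_\Sigma dz\,
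{\rm Prob}\big({\cal A}(z),\ {\cal G}_1,\ |\Pi(z)-z|<\rho,\ |{\rm tr}\,GM_0|<3\big).
\label{KR}
\end{equation}

Fix $z$. Let $e_1,\dots,e_5$ be the functions $x^i(y-y_0)$, $i=0,1$, and $x^i(y-y_0)^2$, $i=0,1,2$, restricted to $[-7,-1]\times[y_0-2,y_0+2]$. Write $W=W^\perp+\sum\xi_ie_i$, where the Gaussian vector $\xi$ is independent of $W^\perp$. The functions $h*e_i$ vanish outside $\Omega$. Hence ${\cal A}(z)$ and $M_0$ depend only on $W^\perp$.

In this paragraph we use $(v_1,\eta v_2)$ in place of $(v_1,v_2)$, which changes matrix norms by a factor of at most $1/\eta$. At $U=0$, the response of $(\Pi,G)\in{\bf R}^2\times SL(2,{\bf R})$ to a perturbation $u$ is an invertible linear function of five integrals along $y=y_0$:
\[
\int u_y,\qquad\int xu_y,\qquad\int u_{yy},\qquad\int xu_{yy},\qquad\int(x^2u_{yy}+u).
\]
For $u=h*e_i$, the first two $e_i$ contribute only to the first two integrals, and the other three only to the last three. Convolution acts on the moments in $x$ by a triangular matrix, with $\int h\ne0$ on the diagonal. Each of the two blocks is thus a product of a triangular matrix and a Gram matrix of monomials, and is invertible. The condition $\|U\|_{C^4}\le C\eta$ near $\Omega$, implied by ${\cal G}_1$, confines $\xi$ to a convex set. On this set the derivative of $(\Pi,G)$ with respect to $\eta^{3/2}\xi$ is within $o(1)$ of a fixed invertible matrix. The map is therefore injective, and the conditional density of $(\Pi,G)$ is at most $C\eta^{-15/2}$.

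Next, for a nonzero matrix $M_0$, the function $G\mapsto{\rm tr}\,GM_0$ on $SL(2,{\bf R})$ cannot vanish together with its differential. By compactness, the part of a bounded set on which $|{\rm tr}\,GM_0|<3$ has volume at most $C/\|M_0\|$. Equation (\ref{KR}) becomes
\begin{equation}
{\cal N}\le{\rm Prob}({\cal G}_1^c)+C\eta^{-9}\sup_z\big\langle\|M_0\|^{-1};\,{\cal A}(z)\big\rangle .
\label{inverse}
\end{equation}

The second step is to estimate this average. Since $\|M_0\|\ge1$, we may restrict it to ${\cal G}_1\cap{\cal G}_2$. Let $v^{(0)}=(1,0)$ and $v^{(j+1)}=G_jv^{(j)}$. For a fixed $\lambda>0$ define
\[
{\cal M}_N=\prod_{j<N}e^{\lambda X_j}\,\frac{F(G_j^0v^{(j)})}{F(v^{(j)})},
\]
with ${\cal M}_N=0$ after a stop. The ratio in each factor is at most $C(1+|Y_j|)$. By Taylor's formula its conditional mean is $1+\tau\hat LF/F+o(\tau)=1-\mu_0\tau+o(\tau)$. Using the independence of $X_j$ and $Y_j$, we obtain
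\begin{equation}
\langle{\cal M}_N\rangle\le\exp\{[D_1\lambda^2-\mu_0+o(1)]N\tau\}.
\end{equation}

Suppose that the arc in ${\cal A}(z)$, without its last $100$ units, contains exactly $N$ full blocks. The leftover piece turns by $o(1)$ and has a transfer matrix of norm at most $C/\eta$. Facts (a) and (b) give
\[
\sum_{j<N}X_j=\frac{2\pi}{\eta}+o(N\tau+\eta^{-1}),\qquad
\|M_0\|^{-1}\le\frac{C}{\eta}F(v^{(N)}).
\]
They also show that replacing every $G_j$ by $G_j^0$ changes $\sum_j\ln[F(G_jv^{(j)})/F(v^{(j)})]$ by at most $o(N\tau)+C\eta^{-0.98}\ln(1/\eta)$. Hence $\|M_0\|^{-1}\le{\cal M}_N\exp[-2\pi\lambda/\eta+o(N\tau+\eta^{-1})]$. Such arcs contribute to the average in Eq.~(\ref{inverse}) at most
\begin{equation}
\exp\Big[-\frac{2\pi\lambda}{\eta}+(D_1\lambda^2-\mu_0)N\tau+o(N\tau+\eta^{-1})\Big].
\label{arcs}
\end{equation}
Taking $\lambda<\lambda_*$, summing over $N$, and letting $\lambda\to\lambda_*$, we get $\ln{\cal N}\le-[1+o(1)]S$.

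For loops with $L\ge xL_*$, $x>1$, or with $L\le xL_*$, $x<1$, take $\lambda=\lambda_*/x$. Equation (\ref{arcs}) then gives the exponent $S(x+x^{-1})/2>S$. Together with the lower bound, this proves the statement following Eq.~(\ref{length}).

{\em Derivation of Eq.~(\ref{main}): lower bound on ${\cal N}$}. We first guide a ray almost all the way around a circle, and then close it. Fix $\delta>0$ and a large $T$. Group the blocks into {\em stages} of length $T/\eta$, adjusting $b$ so that $T/\tau$ is an integer. Take a circle whose lowest point is the origin and whose length is $NT/\eta+\eta^{-0.7}=L_*[1+o(1)]$, with an integer $N$. Its curvature is $[c_0+o(1)]\eta^2$, where $c_0=2D_1\lambda_*$.

Launch the ray from the origin along the circle. Denote by $u$ its inward displacement from the circle, and by $\eta\vartheta$ its angle with the circle. Call a stage {\em successful} if
\begin{itemize}
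\item all its blocks are regular;
\item $|u|$, $|\vartheta|$ and the norm of the transfer matrix counted from the start of the stage remain below a constant $C_T$;
\item at its end $|u|,|\vartheta|<1$;
\item $|v|$ has decreased over the stage if it exceeded $1$ at the start, and has increased otherwise.
\end{itemize}
While the ray follows the circle in this way, no stop occurs.

Given the previous successes, all blocks of the next stage are regular with probability tending to $1$. Indeed, only a power of $1/\eta$ new cells and variables $B_j$ are involved. By Eq.~(\ref{regular}) and the invariance principle for the independent pairs $(X_j,Y_j)$, the motion during one stage converges to Eq.~(\ref{limit}) and to the {\em independent} process
\begin{equation}
du=\vartheta\,dt,\qquad d\vartheta=(2D_1)^{1/2}d\tilde B-c_0\,dt .
\end{equation}
The convergence is uniform in the initial data, which range over a compact set.

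Without the drift, $(u,\vartheta)$ returns to the unit box at time $T$ with probability at least $cT^{-2}$. On this event the Girsanov factor for the drift is at least $c\exp(-c_0^2T/4D_1)=ce^{-\mu_0T}$. By the G\"artner--Ellis theorem, $T^{-1}\ln|v(T)|$ has a large-deviation rate which is continuous at zero and equals $-\min\Lambda=\mu_0$ there. Thus either prescribed sign of the change of $|v|$ has probability at least $e^{-\mu_0T-o(T)}$, uniformly in the initial direction.

Choose $T$ large, then $C_T$ large, and then $\eta$ small. Each stage succeeds with conditional probability at least $e^{-(2\mu_0+\delta)T}$. Since $2\mu_0\eta L_*=S$, all $N$ stages succeed with probability at least
\begin{equation}
\exp\{-[1+\delta/2\mu_0+o(1)]\,S\}.
\label{stages}
\end{equation}
On this event $|v|$ is bounded above and below at the ends of all stages. In orthonormal frames aligned with $v$, the stage matrices are triangular and bounded, and the products of their diagonal entries are ratios of values of $|v|$. Hence the transfer matrix between any two points of the arc is $O(1/\eta)$.

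The arc ends at $x=-\ell$, where $\ell=\eta^{-0.7}+O(1)$, at a height $|y|\le2$ and with slope $O(\eta)$. Put $t=1+x/\ell$. Let $\chi_1$ and $\chi_2$ be the indicators of the rectangles $t\in[1/5,2/5]$ and $t\in[3/5,4/5]$, with $|y|\le R$ and $R$ a large constant. Their cells have not been inspected. Separate three Gaussian coordinates of the noise:
\begin{equation}
W=W^\perp+\frac{\eta^{-3/2}\ell^{-2}}{\int h}
\Big[(A_1+A_2t)\,y\,\chi_1-\frac12A_3\,y^2\chi_2\Big].
\end{equation}
The probability density of ${\bf A}=(A_1,A_2,A_3)$ on any bounded set is at least $\exp(-C\eta^{-3}\ell^{-3})\ge\exp(-C\eta^{-0.9})$.

With probability tending to $1$, the field $h*W^\perp$ is $O(a)$ in $C^r$ throughout the gap, and $\ell^2\eta^{3/2}a\to0$. The ray equation, $y_{xx}=(1+y_x^2)(V_y-y_xV_x)$, then takes the form
\begin{equation}
y_{tt}=(A_1+A_2t)\chi_1-A_3\chi_2\,y+o(1).
\label{gap}
\end{equation}
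The remainder and its first derivatives in $y$, $y_t$ and ${\bf A}$ are small after integration over $t$. Set $A_3=\omega^2$ with $5\pi\le\omega\le20\pi$. Without the remainder, the map from $(A_1,A_2)$ to $(y,y_t)$ at $t=1$ is affine and invertible. So there is a bounded pair $(A_1,A_2)$, continuous in $\omega$, for which the true ray arrives at $y=y_t=0$ and closes exactly. We choose $R$ to contain all these trajectories, with a margin of $2$.

It remains to make the closed ray stable. In the variables $(v_1,\ell\eta v_2)$, the gap acts as a lens of length $1/5$ between two free flights, up to $o(1)$. Absorb the free flights and the matrix of the arc into a single matrix $\tilde M$, with $\det\tilde M=1$. Then
\begin{equation}
{\rm tr}\,M=(\tilde M_{11}+\tilde M_{22})\cos\frac\omega5
+\Big(\frac{\tilde M_{21}}{\omega}-\omega\tilde M_{12}\Big)\sin\frac\omega5+o(\|\tilde M\|).
\end{equation}
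The explicit part takes both signs for every nonzero $\tilde M$ with $\det\tilde M\ge0$. If ${\rm tr}\,\tilde M\ne0$, compare $\omega=5\pi$ and $10\pi$. Otherwise $\tilde M_{12}$ and $\tilde M_{21}$ are not both zero, so the second bracket vanishes at most once, and the sign changes at $10\pi$ or at $15\pi$.

By compactness, and since $\|\tilde M\|\ge1$, the trace ${\rm tr}\,M$ takes all values in a fixed interval around zero. We tune it to $2\cos\alpha$, where $\alpha$ is a fixed angle close to $\pi/2$ with $\alpha/\pi$ irrational.

All transfer matrices along this ray, and its length, are bounded by fixed powers of $1/\eta$. By variation of constants, the first two derivatives of the return map in the initial data and in ${\bf A}$ obey similar bounds, in a neighborhood whose radius is a power of $\eta$. Also, $\det(1-M)=2-2\cos\alpha>1$. By the implicit function theorem, the closed ray persists for ${\bf A}$ in a ball of radius $\eta^C$, with its position and its transfer matrices changed by $O(\eta)$. This ball has probability $e^{-o(1/\eta)}$.

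The ray stays within a bounded distance of the circle and is nearly parallel to it, so it has clearance. Its lowest point lies in one of $O(\eta^{-4})$ cells. Translation invariance and Eq.~(\ref{stages}), with $\delta\to0$, give $\ln{\cal N}\ge-[1+o(1)]S$.

{\em The constant $\mu_*$}. We use the Fourier representation of the spectral problem \cite{CTT}. Set $D_2=1$ and $g(z)=F(1,z)$. Then $g''-z^2g'-zg=-\mu_*g$. Since $F$ is smooth, even and positive, $g=c/|z|+O(z^{-2})$ with the same $c>0$ at both ends. For $s>0$ the Fourier transform satisfies
\[
(s\hat g')'+is^2\hat g=i\mu_*\hat g .
\]
It is square integrable, and at small $s$ it equals $-2c\ln s$ plus a {\em real} constant plus $o(1)$.

Let $u(t,E)$ be the solution of $-(tu')'+t^2u=Eu$ that behaves as $t^{-3/4}\exp(-2t^{3/2}/3)$ at large $t$, $|\arg t|<\pi$. At small $t$ write $u=-d(E)[\ln t-m(E)]+o(1)$. The function $d$ is entire of order $3/4$ \cite{sibuya}, so $d(E)=d(0)\prod_n(1-E/E_n)$. The substitution $t=\rho^2$ shows that the $E_n$ are the $s$-wave levels of the planar quartic oscillator $-\nabla^2/4+\rho^4$.

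Put $E=e^{-i\pi/3}\mu$ with real $\mu$. For $\mu=\mu_*$ we have $\hat g(s)\propto u(e^{-i\pi/6}s,E)$, and the reality of the constant means that ${\rm Im}\,m(E)=-\pi/6$. On the other hand, for any real $\mu$ the function $f(t)=u(e^{i\pi/3}t,E)$ solves the real equation $(tf')'+(t^2+\mu)f=0$. Equating the values of $t\,{\rm Im}(\bar ff')$ at zero and at infinity gives
\[
|d(E)|^2\,[\pi/3-{\rm Im}\,m(E)]=1 .
\]
At $\mu=0$ the function $m$ is real. Comparing $\mu=\mu_*$ with $\mu=0$, we arrive at
\begin{equation}
\prod_{n\ge0}\Big(1-\frac{\mu_*}{E_n}+\frac{\mu_*^2}{E_n^2}\Big)=\frac23 .
\label{product}
\end{equation}

The positive test function $e^{-t}$ gives $E_0\ge\min(1-t+t^2)=3/4$. The product therefore decreases on $(0,3/8)$. Since $\mu_*\le\Lambda'(0)<3/8$, it is the only root in this interval.

The logarithm of the product is dominated by its linear term, which is given by the trace of the Green function at $E=0$:
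\[
\sum_n\frac1{E_n}=\frac23\int_0^\infty\! I_0\Big(\frac{2t^{3/2}}{3}\Big)K_0\Big(\frac{2t^{3/2}}{3}\Big)dt
=\Big(\frac23\Big)^{4/3}\frac{\Gamma(1/3)^2\,\Gamma(1/6)}{4\pi^{1/2}\,\Gamma(2/3)}\approx2.423 .
\]
Keeping the levels $E_0\approx0.93$ and $E_1\approx3.78$ \cite{bell} in the nonlinear terms gives $\mu_*\approx0.18$. This completes the derivation of Eq.~(\ref{main}).

{\em $Q$-factor}. We say that a loop supports a mode of quality factor $Q$ at the wave vector $k$ if some $\psi\ne0$, vanishing beyond a unit distance from the loop, satisfies
\begin{equation}
\|(e^{-2V}\nabla^2+k^2)\psi\|\le k^2\|\psi\|/Q,\qquad
\|\psi\|^2=\int e^{2V}|\psi|^2d{\bf r}.
\label{Qdef}
\end{equation}
By Duhamel's formula, such a field remains a standing wave, with relative error $O(n/Q)$, during $n$ optical periods. This holds whatever the medium is elsewhere. To prove Eq.~(\ref{waves}), we apply the Gaussian-beam expansion \cite{beams} to the loops built above and keep track of the powers of $\eta$. We take $r$ large, depending on $p$, which does not affect $S$.

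The operator $e^{-2V}\nabla^2$ is the Laplacian of the optical metric. In a tube of fixed width around the loop, this metric is $J^2d\sigma^2+d\nu^2$, with $J=1-{\cal K}(\sigma)\nu^2/2+O(\nu^3)$. All the derivatives of $J$ that we need are bounded. Let $L_{\rm o}$ be the optical length of the loop.

The equation $Y''+{\cal K}Y=0$ has a Floquet solution with ${\rm Im}(\bar YY')=1$. Its phase advance per round trip is $\tilde\alpha=\pm\alpha+o(1)$ modulo $2\pi$. The bounds on the transfer matrices imply that $|Y|$, $|Y'|$ and $1/|Y|\le|Y'|$ are bounded by a fixed power of $1/\eta$.

Substitute $\psi=e^{i\kappa\sigma}u(\sigma,\zeta)$, where $\zeta=\kappa^{1/2}\nu$, $k^2=\kappa^2+\kappa{\cal E}$, and $\kappa L_{\rm o}-\tilde\alpha/2$ is a multiple of $2\pi$. The wave equation becomes
\begin{equation}
\Big[2i\partial_\sigma+\partial_\zeta^2-{\cal K}\zeta^2+{\cal E}+\sum_{j\ge1}\kappa^{-j/2}\hat P_j\Big]u=0 .
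\end{equation}
Each $\hat P_j$ is a polynomial of degree at most $j+2$ in $\zeta$, $\partial_\zeta$ and $\partial_\sigma$, with bounded periodic coefficients. The first three terms annihilate the Gauss--Hermite beams
\[
u_n=Y^{-1/2}(\bar Y/Y)^{n/2}H_n(\zeta/|Y|)\exp(iY'\zeta^2/2Y),
\]
which acquire the factor $e^{-i(n+1/2)\tilde\alpha}$ per round trip.

We look for $u=u_0+\sum_j\kappa^{-j/2}\sum_{n\le3j}c_{jn}(\sigma)u_n$ and ${\cal E}=\sum_{j\ge1}\kappa^{-j/2}{\cal E}_j$. The field is single-valued if $c_{jn}(\sigma+L_{\rm o})=e^{in\tilde\alpha}c_{jn}(\sigma)$. At order $j$ the equations are $2ic_{jn}'=f_{jn}-{\cal E}_j\delta_{n0}$, where the $f_{jn}$ are known from lower orders. For $n=0$ we take ${\cal E}_j$ to be the mean of $f_{j0}$. For $n\ge1$ the solution requires division by $e^{in\tilde\alpha}-1$. Up to any fixed order these denominators are bounded away from zero for small $\eta$, because $\alpha/\pi$ is irrational.

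A term of order $j$ results from at most $4j$ multiplications by $\zeta$, differentiations, and integrations around the loop. Each of these operations costs a fixed power of $1/\eta$. The term is therefore bounded by $C_j\eta^{-C'j}$, with an absolute $C'$. For $\kappa\ge\eta^{-4C'}$, every order gains a factor $\kappa^{-1/4}$.

Truncate the series at order $4p+8$ and cut the field off at the edge of the tube, where it is smaller than any power of $1/\kappa$. The relative residual is then $o(\kappa^{-p})$. By self-adjointness, ${\rm Im}\,k^2$ does not exceed the residual and can be dropped. The allowed values of $\kappa$ are spaced by $2\pi/L_{\rm o}\ll1$, and ${\cal E}=o(1)$. Since $l/R_c\propto\eta^{-3}$, this proves Eq.~(\ref{waves}) with an absolute $C_0$.

{\em Discussion}. Let us compare Eq.~(\ref{main}) with Ref.~\onlinecite{ARS}. There a ring of radius $\rho_0$ and contrast $\epsilon_1$ leaks through a barrier of width $d=\epsilon_1\rho_0/2\epsilon_0$. The function $\Phi$ of that paper satisfies $\Phi(u)\gtrsim u$. For $kR_c\gg1$, its main exponent and its survival exponent thus obey
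\begin{equation}
S_m\gtrsim\frac{l\,d^2}{R_c^2\rho_0},\qquad
\frac{A_m}{R_c^2}=\frac{2\pi\rho_0d}{R_c^2}.
\end{equation}
The derivation requires $d$ to exceed the width of the ring, which is at least $R_c$. The product of the two exponents is then at least of order $l/R_c$, and their sum at least of order $(l/R_c)^{1/2}$. The same bound holds for $S_m$ alone whenever it dominates, which is the condition of applicability given in Ref.~\onlinecite{ARS}. Equation (\ref{main}) lowers this power from $1/2$ to $1/3$.

The reason for the gain is that the random lenses need not be suppressed. They can do the focusing themselves, as alternating gradients do in a synchrotron \cite{CS}. The price is a factor of order unity per focusing length, $(R_c^2l)^{1/3}$, rather than per correlation radius.

The upper bound is also informative. If the survival factor is ignored, $S_m$ tends to zero as $k\to\infty$ at fixed $l/R_c$ and $Q=(kR_c)^p$. For $p>1$, however, a mode concentrated on one closed ray requires that ray to be stable \cite{christianson}. The exponent for such modes on loops therefore saturates at $S$. In terms of the variables of Ref.~\onlinecite{ARS}, it falls off at fixed $kl$ as $(kR_c)^{-1/3}$, in place of $(kR_c)^{-3}$ or $(kR_c)^{-2}$.

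The result has the following limitations. The upper bound concerns loops with clearance. Closed rays that cross or retrace themselves, and modes not carried by one closed ray, can only add to the density, so for the {\em total} density of resonators Eq.~(\ref{main}) is a lower bound. The Gaussian correlator is covered only after $h$ is cut off at an arbitrarily large but fixed radius. We have not optimized $C_0$. Matching $S$ to $S_m\sim kl/(kR_c)^3$ suggests a crossover at $kR_c\sim(kl)^{1/4}$, but we have not proved Eq.~(\ref{waves}) down to this scale. Finally, Eq.~(\ref{main}) is asymptotic, and makes no numerical claim for $l\sim R_c$.

{\em Conclusion}. For a weakly and smoothly disordered film we have determined the exponent in the density of stable ray loops, including its coefficient, with no assumption about the form of the fluctuation. It results from a balance between bending the ray and keeping it stable, and depends on the disorder only through $l/R_c$. At short wavelengths these loops trap light with a quality factor exceeding any given power of $kR_c$, and they are exponentially more frequent than the ring estimate predicts.

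\end{document}
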